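\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{nn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}

\title{Integrable systems with Jordan blocks, and the rigidity of their hierarchies under dispersive deformation}
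\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an integrable system of hydrodynamic type which consists of Jordan blocks of size at least two, none of them linearly degenerate, is rigid: every integrable dispersive deformation of its hierarchy is removed, to all orders, by a Miura transformation. In particular, the existence theorem of Arsie, Buryak, Lorenzoni and Rossi for dispersive deformations of semisimple flat F-manifolds fails without semisimplicity, in every dimension $n\ge2$. For two-component Jordan block systems we obtain a complete answer: a nontrivial dispersive deformation exists if and only if the system is linearly degenerate.

We also prove that integrable dispersive deformations are quasi-trivial on an arbitrary F-manifold. This requires neither semisimplicity nor a Hamiltonian structure.
\end{abstract}

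\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background on dispersive deformations}

\subsubsection{From the Hopf hierarchy to KdV}
The equations $u_t=f(u)u_x$ commute with one another for all functions $f$. One can add terms with higher derivatives to all of them at once without destroying this property. The best known way to do so is the KdV hierarchy, in which the equation with $f(u)=u$ becomes
\[
u_t=uu_x+\frac{\eps^2}{12}u_{xxx}.
\]
The added terms cannot be removed by a \emph{Miura transformation}, that is, by a substitution $u\mapsto u+O(\eps)$ whose coefficients are polynomial in the derivatives of $u$. They can be removed if one allows $u_x$ in the denominators. In the terminology of Dubrovin and Zhang \cite{DZ}, the deformation is \emph{nontrivial} but \emph{quasi-trivial}.

\subsubsection{The semisimple theory}
For several unknown functions, the role of the Hopf equation is played by integrable systems of hydrodynamic type. These can be written as
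\begin{equation}\label{eq:hydro}
u_t=X(u)\circ u_x,
\end{equation}
where $X$ is a vector field on an F-manifold with product $\circ$, see \cite{LPR}. When the product is semisimple, one obtains the diagonal systems of Tsarev \cite{Ts}.

Dubrovin and Zhang \cite{DZ} attached a dispersive deformation to every semisimple Frobenius manifold. Arsie, Buryak, Lorenzoni and Rossi \cite{ABLR1,ABLR2} removed the need for a metric. They extended every semisimple flat F-manifold to a family of F-cohomological field theories (F-CohFTs), whose double ramification hierarchies are dispersive deformations of its principal hierarchy.

Quasi-triviality was proven for scalar equations by Liu and Zhang \cite{LZ}, and for semisimple bihamiltonian systems by Dubrovin, Liu and Zhang \cite{DLZ}. Yang \cite{Ya} related it to integrability for Hamiltonian perturbations at order $\eps^2$.

\subsection{Systems with Jordan blocks}

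\subsubsection{The dispersionless theory}
Many integrable systems of the form \eqref{eq:hydro} are not diagonalizable. A basic example, studied by Kodama, Konopelchenko and Ortenzi \cite{KK,KO}, is
\begin{equation}\label{eq:chain}
u^1_t=u^nu^1_x,\qquad u^i_t=u^nu^i_x+u^{i-1}_x,\quad 2\le i\le n.
\end{equation}
Its matrix is a single Jordan block. A Jordan block of size at least two is \emph{linearly degenerate} if its eigenvalue is constant in the direction of its eigenvector. Otherwise we call it \emph{nonlinear}. The block in \eqref{eq:chain} is nonlinear.

Xue and Ferapontov \cite{XF} showed that integrable systems with a nonlinear block are governed by the modified KP hierarchy, and so depend on arbitrary functions. Tsarev's theory was extended to Jordan blocks by Lorenzoni, Perletti and van Gemst \cite{LPvG}, see also \cite{AL}. At the dispersionless level these systems thus have as many symmetries as the diagonal ones.

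\subsubsection{The deformation problem}
These results lead to the following question.

\begin{problem}\label{prob}
Does every integrable hierarchy of hydrodynamic type, and in particular the principal hierarchy of every flat F-manifold, have a nontrivial integrable dispersive deformation?
\end{problem}

Outside the semisimple case, the results we know of concern special classes. Della Vedova, Lorenzoni and Savoldi \cite{DLS} studied deformations of non-semisimple Poisson pencils. Carlet, Makris and Shadrin \cite{CMS} constructed examples by lifting partial cohomological field theories. Borot, Ragni and Rossi \cite{BRR} classified invertible F-CohFTs on the moduli of curves of compact type. Hamiltonian methods do not reach nonlinear blocks, because a first-order Hamiltonian structure forces linear degeneracy \cite{VF}. To our knowledge, no integrable hierarchy of hydrodynamic type was known to be rigid.

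\subsection{This work: Rigidity of nonlinear Jordan blocks}
We answer Problem \ref{prob} in the negative. By a \emph{dispersive deformation} we mean a deformation of all flows of the hierarchy which keeps them commuting and starts at order $\eps^2$. It need not be Hamiltonian, conservative, or even in $\eps$. See Definitions \ref{dfn:hierarchy}, \ref{dfn:block} and \ref{dfn:deformation} for the precise terminology.

\begin{thm}\label{thm:rigid}
Let $\fg$ be an integrable hierarchy of block type, all of whose blocks are nonlinear. Then every dispersive deformation of $\fg$ is trivial.
\end{thm}

For two components the hypothesis is also necessary.

\begin{thm}\label{thm:two}
Consider a system
\begin{equation}\label{eq:two}
u^1_t=\lambda u^1_x,\qquad u^2_t=\lambda u^2_x+\mu u^1_x,
\end{equation}
where $\lambda,\mu$ are germs of functions of $u^1,u^2$ and $\mu(0)\neq0$. The hierarchy of its hydrodynamic symmetries has a nontrivial dispersive deformation if and only if $\p\lambda/\p u^2$ vanishes identically.
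\end{thm}

Any two-component system whose matrix is everywhere a Jordan block takes the form \eqref{eq:two}, once $u^1$ is chosen to be constant along the eigenvector.

\begin{thm}\label{thm:flat}
For every $n\ge2$ there is an $n$-dimensional flat F-manifold whose principal hierarchy contains \eqref{eq:chain} and has no nontrivial dispersive deformation. The double ramification hierarchy of any F-CohFT with this genus-zero part is Miura equivalent to its dispersionless limit.
\end{thm}

The first step towards these results applies to all F-manifolds.

\begin{thm}\label{thm:quasi}
Every dispersive deformation of an integrable hierarchy is quasi-trivial.
\end{thm}

As in the bihamiltonian theory of \cite{DLZ}, we first remove the deformation by a rational substitution, and then study its poles. To construct the substitution we use the symmetries which vanish at a given point. They span all directions in the space of generic jets over that point, so the Poincar\'e lemma applies there. To study the poles along a nonlinear block we rescale the variables, so that one of the flows degenerates to a Hopf equation carrying passive scalars. For this flow, the leading coefficient of a pole must be an eigenvector of a diagonal operator whose eigenvalues are all too large.

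\subsection{Discussion: What remains open}
\begin{itemize}
\item \underline{Linearly degenerate blocks:} If a hierarchy also has linearly degenerate blocks, or blocks of size one, then Theorem \ref{thm:mixed} shows that only these blocks contribute denominators to the substitution. For $n\ge3$ we do not determine which of these hierarchies have nontrivial deformations.
\item \underline{Terms of order $\eps$:} We do not treat deformations with a nontrivial term of order $\eps$, such as viscosity. Remark \ref{rmk:viscous} shows that such terms exist infinitesimally, so a different argument is needed for them.
\end{itemize}

\subsection{Plan of the paper}
Hierarchies of hydrodynamic type and their deformations are reviewed in \S\ref{sec:review}. In \S\ref{sec:cocycles} we reduce Theorem \ref{thm:quasi} to a statement about cocycles, Proposition \ref{prop:primitive}. Poles along nonlinear blocks are excluded in \S\ref{sec:poles}, and Theorems \ref{thm:rigid}, \ref{thm:two} and \ref{thm:flat} are deduced in \S\ref{sec:main}. The proof of Proposition \ref{prop:primitive} occupies \S\ref{sec:primitive}.

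\section{Review of hydrodynamic hierarchies and their deformations}\label{sec:review}

Let $\cO$ be either the ring of convergent power series or the ring of formal power series in $u^1,\dots,u^n$ over $\C$. All our results hold in both cases. We write $T=\cO^n$ for the module of vector fields, and $\p_i=\p/\p u^i$.

\subsection{Integrable hierarchies}
We follow the approach of \cite{LPR}. Fix a commutative, associative, $\cO$-bilinear product $\circ$ on $T$ with a unit $e$. Fix also a torsion-free connection $\nabla$ such that $\nabla e=0$ and the tensor
\[
C(Z,X,Y):=\nabla_Z(X\circ Y)-(\nabla_ZX)\circ Y-X\circ\nabla_ZY
\]
is symmetric in its three arguments. We write $\Gamma$ for the symmetric $\cO$-bilinear map with $\Gamma(\p_i,\p_j)=\nabla_{\p_i}\p_j$.

\begin{dfn}\label{dfn:hierarchy}
For $X\in T$ put $X_{[j]}=\nabla_e^jX$. We call $X$ a \emph{symmetry} if
\begin{equation}\label{eq:sym}
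\nabla_ZX=Z\circ X_{[1]}\qquad\text{for all }Z\in T.
\end{equation}
An \emph{integrable hierarchy} is a complex vector space $\fg$ of symmetries such that, for every $N\ge0$, the map
\[
\fg\to(\C^n)^{N+1},\qquad X\mapsto\big(X_{[0]}(0),\dots,X_{[N]}(0)\big)
\]
is surjective. Its \emph{flows} are the systems \eqref{eq:hydro} with $X\in\fg$.
\end{dfn}

Thus the symmetries are required to depend, jet by jet, on $n$ functions of one variable. The flows commute by Lemma \ref{lem:bracket} below.

\begin{obs}\label{obs:nakayama}
By Nakayama's lemma, the $\cO$-linear map $\cO\otimes_\C\fg\to T^{N+1}$ induced by $X\mapsto(X_{[0]},\dots,X_{[N]})$ is surjective. In particular $\fg$ generates $T$ over $\cO$.
\end{obs}

\begin{ex}\label{ex:flat}
A \emph{flat F-manifold} is given by a unital product and a connection with $\nabla e=0$, such that $\nabla+\zeta\circ$ is flat and torsion-free for all $\zeta\in\C$. The part of the curvature linear in $\zeta$ gives the symmetry of $C$. The \emph{principal hierarchy} is spanned by vector fields $X_{a,k}$, where $1\le a\le n$ and $k\ge0$. The $X_{a,0}$ form a basis of flat vector fields, and $\nabla_ZX_{a,k+1}=Z\circ X_{a,k}$. The field $(X_{a,k})_{[j]}$ equals $X_{a,k-j}$ for $j\le k$ and vanishes for $j>k$. Hence the principal hierarchy is an integrable hierarchy.
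\end{ex}

\subsection{Hierarchies of block type}

\begin{dfn}\label{dfn:block}
An integrable hierarchy is of \emph{block type} if the coordinates can be labelled as $u^{\alpha,i}$, with $1\le i\le m_\alpha$, so that
\[
\p_{\alpha,i}\circ\p_{\beta,j}=\begin{cases}\p_{\alpha,i+j-1}&\text{if }\alpha=\beta\text{ and }i+j-1\le m_\alpha,\\0&\text{otherwise.}\end{cases}
\]
The block $\alpha$ is \emph{nonlinear} if $m_\alpha\ge2$ and $\p_{\alpha,m_\alpha}X^{\alpha,1}$ is a nonzero element of $\cO$ for some $X\in\fg$.
\end{dfn}

This is the normal form of a regular F-manifold \cite{DH}. On the block $\alpha$, the operator $X\circ$ is a lower triangular Toeplitz matrix with eigenvalue $X^{\alpha,1}$ and eigenvector $\p_{\alpha,m_\alpha}$.

\begin{lem}\label{lem:gamma}
If $m_\alpha\ge2$, there is $\gamma_\alpha\in\cO$ such that every symmetry satisfies
\[
\p_{\alpha,m_\alpha}X^{\alpha,1}=\gamma_\alpha X^{\alpha,2}.
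\]
In particular $\gamma_\alpha\ne0$ for a nonlinear block.
\end{lem}
\begin{proof}
The map $\chi(Z)=Z^{\alpha,1}$ is multiplicative. Put $g(Y,Z)=\chi(\Gamma(Y,Z))$ and $a=\p_{\alpha,m_\alpha}$. Since $\chi(a)=0$, applying $\chi$ to \eqref{eq:sym} with $Z=a$ gives
\[
\p_{\alpha,m_\alpha}X^{\alpha,1}=-g(a,X).
\]
We must show that $g(a,\cdot)$ vanishes on all coordinate fields other than $\p_{\alpha,2}$.

For coordinate fields $b,c$ we have $C(a,b,c)=\Gamma(a,b\circ c)-\Gamma(a,b)\circ c-b\circ\Gamma(a,c)$. If $\chi(b)=0$, then $C(a,b,c)=C(b,a,c)$ implies
\[
g(a,b\circ c)=g(b,a\circ c).
\]
Taking $b=\p_{\beta,j}$ and $c=\p_{\beta,1}$ with $\beta\ne\alpha$ gives $g(a,\p_{\beta,j})=0$. Taking $b=\p_{\alpha,2}$ and $c=\p_{\alpha,j}$ with $2\le j<m_\alpha$ gives $g(a,\p_{\alpha,j+1})=0$. Finally, $e=\sum_\beta\p_{\beta,1}$ is flat, so $g(a,e)=0$, and therefore $g(a,\p_{\alpha,1})=0$.
\end{proof}

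\begin{ex}\label{ex:two}
For the system \eqref{eq:two}, take one block of size two and define
\[
\Gamma(\p_1,\cdot)=0,\qquad \Gamma(\p_2,\p_2)=-\gamma\p_1-\delta\p_2,\qquad
\gamma=\frac{\p_2\lambda}{\mu},\quad\delta=\frac{\p_2\mu-\p_1\lambda}{\mu}.
\]
The tensor $C$ vanishes whenever one of its arguments is $\p_1$, so it is symmetric. Equation \eqref{eq:sym} reads
\begin{equation}\label{eq:twosym}
\p_2X^1=\gamma X^2,\qquad\p_2X^2=\p_1X^1+\delta X^2,
\end{equation}
and $X=(\lambda,\mu)$ solves it. By the Cauchy--Kovalevskaya theorem, solutions can be prescribed arbitrarily on $u^2=0$. They therefore form an integrable hierarchy. This is the hierarchy of hydrodynamic symmetries of \eqref{eq:two}, see \cite{XF}.
\end{ex}

\subsection{Evolutionary vector fields}
Let $\cA=\cO[u^i_k:1\le i\le n,\ k\ge1]$, graded by $\deg u^i_k=k$ and $\deg\cO=0$. We write $u^i_0=u^i$, $u_k=(u^1_k,\dots,u^n_k)$ and $u_x=u_1$. Let $\Delta$ be the determinant of the operator $u_x\circ$. It is homogeneous, and it is nonzero because it equals $1$ at $u_x=e$. Set
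\[
\hA=\cA[\Delta^{-1}],\qquad\hA^{(N)}=\cO[u_1,\dots,u_N][\Delta^{-1}]\quad(N\ge1).
\]
A subscript $d$ denotes the part of degree $d$. We extend $\circ$, $\Gamma$ and $C$ multilinearly to $\hA^n$. Then $u_x$ is invertible with respect to $\circ$, and all powers of $u_x$ refer to this product.

An element $P\in\hA^n$ defines a derivation of $\hA$, and these derivations define a graded Lie bracket:
\[
\p_P=\sum_{i,\,k\ge0}\p^k(P^i)\frac{\p}{\p u^i_k},\qquad[P,Q]=\p_PQ-\p_QP.
\]
Here $\p=\sum u^i_{k+1}\,\p/\p u^i_k=\p_{u_x}$ is the total $x$-derivative.

\begin{nn}
For $P,Q\in\hA^n$ put $\nabla_PQ=\p_PQ+\Gamma(P,Q)$. For a symmetry $X$ and $q\in\hA^n$ put
\[
P_X=X\circ u_x,\qquad D_X=\p_{P_X},\qquad\rho_Xq=\nabla_{P_X}q-X\circ\nabla_{u_x}q.
\]
\end{nn}

\begin{lem}\label{lem:bracket}
For a symmetry $X$ and $q\in\hA^n$ we have $[P_X,q\circ u_x]=u_x\circ\rho_Xq$. If $X'$ is another symmetry, then $[P_X,P_{X'}]=0$ and $\rho_X\rho_{X'}=\rho_{X'}\rho_X$.
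\end{lem}
\begin{proof}
Write $w=u_x$, $P=X\circ w$ and $Q=q\circ w$. As $\Gamma$ is symmetric, we have $[P,Q]=\nabla_PQ-\nabla_QP$, $\nabla_Pw=\nabla_wP$ and $\nabla_Qw=\nabla_wQ$. Using \eqref{eq:sym},
\begin{align*}
\nabla_PQ&=C(P,q,w)+w\circ\nabla_Pq+q\circ\big(C(w,X,w)+w^2\circ X_{[1]}+X\circ\nabla_ww\big),\\
\nabla_QP&=C(Q,X,w)+w\circ Q\circ X_{[1]}+X\circ\big(C(w,q,w)+w\circ\nabla_wq+q\circ\nabla_ww\big).
\end{align*}
The covariant derivative of the associativity identity in the direction $w$ is
\[
C(w,X\circ w,q)+q\circ C(w,X,w)=C(w,X,w\circ q)+X\circ C(w,w,q).
\]
Since $C$ is symmetric, the terms with $C$ cancel in $\nabla_PQ-\nabla_QP$. What remains is $w\circ\rho_Xq$.

Equation \eqref{eq:sym} for $X'$ gives $\rho_XX'=0$, so $[P_X,P_{X'}]=0$. The last claim follows from the Jacobi identity.
\end{proof}

\begin{dfn}\label{dfn:deformation}
A \emph{dispersive deformation} of $\fg$ is a $\C$-linear map
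\[
\fg\ni X\mapsto P^\eps_X=P_X+\sum_{d\ge2}\eps^dK_d(X),\qquad K_d(X)\in\cA^n_{d+1},
\]
such that $[P^\eps_X,P^\eps_{X'}]=0$ for all $X,X'\in\fg$. It is \emph{quasi-trivial} if there is $Q=\sum_{d\ge1}\eps^dQ_d$, with $Q_d\in\hA^n_d$, such that $e^{\ad Q}P^\eps_X=P_X$ for all $X\in\fg$. It is \emph{trivial} if one can take $Q_d\in\cA^n_d$ for all $d$.
\end{dfn}

The operator $e^{\ad Q}$ describes the effect on flows of the substitution $u\mapsto e^{\p_Q}u$. When all $Q_d$ are polynomial, this is a Miura transformation.

\section{Cocycles and quasi-triviality}\label{sec:cocycles}

Fix an integrable hierarchy $\fg$.

\begin{dfn}
A \emph{cocycle of order $d$} is a $\C$-linear map $K\colon\fg\to\hA^n_{d+1}$ such that
\[
[P_X,K(X')]=[P_{X'},K(X)]\qquad\text{for all }X,X'\in\fg,
\]
and such that the components of all the $K(X)$ lie in $\hA^{(N)}$ for a single $N$.
\end{dfn}

\begin{prop}\label{prop:primitive}
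For every cocycle $K$ of order $d\ge2$ there is a unique $Q\in\hA^n_d$ with $K(X)=[P_X,Q]$ for all $X\in\fg$.
\end{prop}

We call $Q$ the \emph{primitive} of $K$. It is constructed in \S\ref{sec:primitive}.

\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Let $d\ge2$, and suppose that we have found $Q_j\in\hA^n_j$ for $2\le j<d$ such that
\begin{equation}\label{eq:induction}
e^{\eps^{d-1}\ad Q_{d-1}}\cdots e^{\eps^2\ad Q_2}P^\eps_X=P_X+\eps^dK(X)+O(\eps^{d+1})
\end{equation}
for all $X\in\fg$. For $d=2$ this holds by definition. The flows \eqref{eq:induction} commute, and the coefficient of $\eps^d$ in their commutator gives the cocycle identity for $K$.

Each $K_j(X)$ involves derivatives of order at most $j+1$. Taking the bracket with a fixed $Q_i$ raises the order by an amount independent of $X$. So $K$ is a cocycle of order $d$.

Let $Q_d$ be its primitive. Applying $e^{\eps^d\ad Q_d}$ replaces $K(X)$ by $K(X)+[Q_d,P_X]=0$, which completes the inductive step. The infinite product of these exponentials converges $\eps$-adically. By the Baker--Campbell--Hausdorff formula it has the form $e^{\ad Q}$ required in Definition \ref{dfn:deformation}.
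\end{proof}

\section{Poles along a nonlinear block}\label{sec:poles}

In this section $\fg$ is of block type. Put $p_\alpha=u^{\alpha,1}_1$. Then $\Delta=\prod_\alpha p_\alpha^{m_\alpha}$, so $\hA$ is obtained from $\cA$ by inverting all the $p_\alpha$. Let $\cB_\alpha\subset\hA$ be the ring obtained by inverting only the $p_\beta$ with $\beta\ne\alpha$.

\begin{prop}\label{prop:poles}
Let $\alpha$ be a nonlinear block, and let $Q\in\hA^n_d$ with $d\ge2$. If $[P_X,Q]\in\cB_\alpha^n$ for all $X\in\fg$, then $Q\in\cB_\alpha^n$.
\end{prop}

\begin{proof}
We abbreviate
\[
m=m_\alpha,\qquad\cB=\cB_\alpha,\qquad p=p_\alpha,\qquad v_k=u^{\alpha,m}_k,\qquad v=v_0,\qquad b=v_1.
\]
Since $m\ge2$, the variables $p$ and $b$ are different. We split the argument into four steps.

\medskip\noindent\textbf{Step 1.} We move to a generic base point. Let $\KK$ be the field of fractions of $\cO$. The Taylor expansion
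\[
\iota\colon\cO\to\KK[[s^1,\dots,s^n]],\qquad f\mapsto\sum_I\frac{\p^If}{I!}s^I,
\]
is an injective ring homomorphism which takes $\p/\p u^i$ to $\p/\p s^i$. Applied to coefficients, it preserves brackets and the orders of poles. We may therefore replace $\cO$ by $\KK[[s]]$, and we rename $s$ as $u$.

The bracket is now $\KK$-bilinear. So the hypothesis, and the identity of Lemma \ref{lem:gamma}, hold for all $X$ in the $\KK$-span of $\iota(\fg)$. By Observation \ref{obs:nakayama}, the value $X(0)\in\KK^n$ of such an $X$ can be prescribed arbitrarily. Moreover, the constant term $\gamma$ of $\iota(\gamma_\alpha)$ is a nonzero element of $\KK$.

\medskip\noindent\textbf{Step 2.} We introduce a second grading, called the \emph{weight}. For all $k\ge0$ set
\[
\operatorname{wt}u^{\alpha,i}_k=2(m-i)+1,\qquad\operatorname{wt}u^{\beta,i}_k=2(m_\beta-i)+2\quad(\beta\ne\alpha).
\]
A monomial $M$ in the component $(\beta,i)$ of an evolutionary vector field has weight $\operatorname{wt}M-\operatorname{wt}u^{\beta,i}$. Weights add under the bracket. The weights occurring in a given vector field are bounded below. Its part of each weight is a Laurent polynomial, because all coordinates have positive weight.

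The component $(\beta,i)$ of $P_X$ is $\sum_{j\le i}X^{\beta,j}u^{\beta,i-j+1}_1$. A monomial $M$ of $X^{\beta,j}$ contributes to it with weight $\operatorname{wt}M+2(j-1)\ge0$. Note also that $v$ is the only coordinate of weight one. We use two choices of $X$.
\begin{enumerate}
\item If $X(0)=\sum_{\beta\ne\alpha}\p_{\beta,1}$, let $P^{(0)}$ be the part of $P_X$ of weight zero. Its components in the block $\alpha$ vanish, and its other components are $u^{\beta,i}_1$.
\item If $X(0)=\p_{\alpha,2}$, then $P_X$ has no part of weight zero. Let $P^{(1)}$ be its part of weight one. By Lemma \ref{lem:gamma}, the component $(\alpha,i)$ of $P^{(1)}$ is $\gamma vu^{\alpha,i}_1$.
\end{enumerate}

Assume that $Q\notin\cB^n$. We may subtract an element of $\cB^n$ from $Q$ without affecting the hypothesis, and so assume that every monomial of $Q$ contains a negative power of $p$. Let $S\ne0$ be the part of $Q$ of lowest weight. Taking the parts of $[P_X,Q]$ of the lowest possible weight, we get
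\begin{equation}\label{eq:initial}
[P^{(0)},S]\in\cB^n,\qquad[P^{(1)},S]\in\cB^n.
\end{equation}

\medskip\noindent\textbf{Step 3.} We show that $S$ involves only the block $\alpha$. Write $\p=\p'+\p''$, where $\p'$ differentiates the variables of the block $\alpha$ and $\p''$ differentiates the others. Then
\[
[P^{(0)},S]^{\alpha,i}=\p''S^{\alpha,i},\qquad[P^{(0)},S]^{\beta,i}=-\p'S^{\beta,i}\quad(\beta\ne\alpha).
\]
If the highest pole of a function is $fp^{-r}$ with $r\ge1$, then the highest pole of its image under $\p'$ is $-r\,u^{\alpha,1}_2fp^{-r-1}\ne0$. So \eqref{eq:initial} gives $S^{\beta,i}=0$ for $\beta\ne\alpha$.

Every monomial of $\p''S^{\alpha,i}$ contains a negative power of $p$, so \eqref{eq:initial} also gives $\p''S^{\alpha,i}=0$. If $S^{\alpha,i}$ depended on some $u^{\beta,j}_k$ with $\beta\neq\alpha$, and $k$ were chosen maximal, then $\p''S^{\alpha,i}$ would depend on $u^{\beta,j}_{k+1}$. Hence $S^{\alpha,i}$ depends only on the variables of the block $\alpha$. From now on we omit $\alpha$ from the notation.

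\medskip\noindent\textbf{Step 4.} We reach a contradiction. By Step 3, for $1\le i\le m$,
\[
[P^{(1)},S]^i=\gamma\,\big(LS^i-u^i_1S^m\big),
\]
where $L$ is the derivation given by
\begin{equation}\label{eq:L}
Lu^i_k=\p^k(vu^i_1)-vu^i_{k+1}=\sum_{j=1}^k\binom kj v_j\,u^i_{k+1-j}.
\end{equation}
If $S^m\ne0$, put $G=S^m$ and $\nu=1$. Otherwise let $G$ be any nonzero component of $S$ and put $\nu=0$. In both cases \eqref{eq:initial} gives $LG-\nu bG\in\cB$.

Let $fp^{-r}$ be the highest pole of $G$. Here $r\ge1$, and $f\ne0$ is a polynomial of degree $d+r$ which does not involve $p$. Since $Lp=bp$, the derivation $L$ does not raise the order of a pole. The coefficient of $p^{-r}$ in $LG-\nu bG$ therefore gives
\begin{equation}\label{eq:eigen}
(Lf)|_{p=0}=(r+\nu)\,bf.
\end{equation}

The variable $b$ occurs in \eqref{eq:L} in the term $j=1$. For $i=m$ and $k\ge2$ it also occurs in the term $j=k$, and it occurs nowhere else. Consequently $(Lf)|_{p=0}=b\,L_0f+L_1f$, where
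\[
L_0=\sum_{i,\,k\ge1}k\,u^i_k\frac{\p}{\p u^i_k}+\sum_{k\ge2}v_k\frac{\p}{\p v_k},
\]
and $L_1$ is a derivation with $L_1b=0$ whose coefficients do not involve $b$. Both $L_0$ and $L_1$ respect the grading by powers of $b$. Let $f_0\ne0$ be the part of $f$ with the highest power of $b$. Comparing the highest powers of $b$ in \eqref{eq:eigen} gives
\[
L_0f_0=(r+\nu)f_0.
\]
But every monomial of degree $d+r$ is an eigenvector of $L_0$ with an integer eigenvalue at least $d+r$. Hence $d\le\nu\le1$, contradicting $d\ge2$.
\end{proof}

\begin{rmk}\label{rmk:viscous}
The proposition fails for $d=1$. In Example \ref{ex:two}, take $Q=(0,u^1_2/u^1_1)$. Then
\[
[P_X,Q]=\Big(-(\p_2X^1)\,u^1_2,\ \ \p(\p X^1)+(\p_1X^1-\p_2X^2)\,u^1_2\Big)
\]
is polynomial for every $X$.
\end{rmk}

\section{Rigidity}\label{sec:main}

\subsection{Denominators of the reducing substitution}

\begin{thm}\label{thm:mixed}
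Let $\fg$ be an integrable hierarchy of block type. Let $\cR$ be obtained from $\cA$ by inverting $p_\beta$ for those blocks $\beta$ which are not nonlinear. For every dispersive deformation of $\fg$, one can take $Q_d\in\cR^n_d$ in Definition \ref{dfn:deformation}.
\end{thm}
\begin{proof}
We repeat the induction in the proof of Theorem \ref{thm:quasi}, noting that $\cR^n$ is a Lie subalgebra of $\hA^n$. If $Q_2,\dots,Q_{d-1}$ lie in $\cR^n$, then the cocycle $K$ in \eqref{eq:induction} takes values in $\cR^n$. By Proposition \ref{prop:poles}, its primitive $Q_d$ has no pole in $p_\alpha$ for any nonlinear block $\alpha$. Thus $Q_d\in\cR^n$. The Baker--Campbell--Hausdorff formula involves only brackets, so it also stays in $\cR^n$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:rigid}, \ref{thm:two} and \ref{thm:flat}}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
If all blocks are nonlinear, then $\cR=\cA$ in Theorem \ref{thm:mixed}.
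\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $\p_2\lambda\ne0$ in $\cO$, we apply Theorem \ref{thm:rigid} to Example \ref{ex:two}.

Suppose that $\p_2\lambda=0$, so that $\gamma=0$ in \eqref{eq:twosym}. Define
\[
\phi=\exp\int_0^{u^2}\delta\,du^2,\qquad w=\int_0^{u^2}\frac{du^2}{\phi}.
\]
The solutions of \eqref{eq:twosym} are $X^1=f(u^1)$ and $X^2=\phi\cdot\big(f'(u^1)w+g(u^1)\big)$, with $f,g$ arbitrary. In the coordinates $(u^1,w)$ the flows become
\[
u^1_t=fu^1_x,\qquad w_t=fw_x+(f'w+g)u^1_x.
\]
Let $z^2=0$, and put $U=u^1+zw$ and $F=f+zg$. The flows are then $U_t=F(U)U_x$. We deform them by the KdV hierarchy over $\C[z]/(z^2)$. This is the well-known tangent lift, compare \cite{DLS,CMS}.

In detail, let $R_j=\frac{U^j}{j!}U_x+O(\eps^2)$, for $j\ge0$, be the KdV flows. They commute, and they satisfy $\p R_j/\p U=R_{j-1}$ with $R_{-1}=0$. The coefficient of $\eps^{2k}$ in $R_j$ has degree $2k+1$, and each of its monomials has $j+1-k$ factors. Hence
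\[
R(F):=\sum_{j\ge0}F^{(j)}(U)\,R_j|_{U=0}=F(U)U_x+O(\eps^2)
\]
is a finite sum at each order in $\eps$, and $R(U^j/j!)=R_j$. Each coefficient of $[R(F_1),R(F_2)]$ is a universal bilinear expression in the derivatives of $F_1$ and $F_2$. It vanishes for all polynomials $F_1,F_2$, so it vanishes identically, also over $\C[z]/(z^2)$. We obtain a dispersive deformation.

To see that it is nontrivial, attach to $P\in\cA^n$ of positive degree the matrix
\[
\sigma_P(\zeta)=\sum_{k\ge1}\zeta^k\,\frac{\p P}{\p u_k}\Big|_{u_1=u_2=\dots=0}.
\]
Then $\sigma_{[P,Q]}=\sigma_Q\sigma_P-\sigma_P\sigma_Q$ has trace zero. So for a trivial deformation the trace of $\sigma_{P^\eps_X}$ is independent of $\eps$. For the flow $U_t=UU_x+\frac{\eps^2}{12}U_{xxx}$, this trace is $2u^1\zeta+\eps^2\zeta^3/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
Take a single block of size $n$ and set
\[
\Gamma(\p_i,\p_j)=\begin{cases}-\p_{i+j-1-n}&\text{if }i+j-1>n,\\0&\text{otherwise.}\end{cases}
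\]
If we identify $\p_i$ with $z^{i-1}$, then $\circ-\tau\Gamma$ is the product of $\C[z]/(z^n-\tau)$. Hence $\Gamma+\zeta\circ$ is commutative and associative for all $\zeta\ne0$, and by continuity for all $\zeta$. A connection whose Christoffel symbols are the structure constants of such an algebra is flat and torsion-free. Since also $\nabla\p_1=0$, we have a flat F-manifold.

The vector field $X=u^n\p_1+\p_2$ is flat, so it belongs to the principal hierarchy. Its flow is \eqref{eq:chain}, and $\p_nX^1=1$. The block is thus nonlinear, and Theorem \ref{thm:rigid} applies.

By \cite{BR,ABLR2}, the double ramification hierarchy of an F-CohFT consists of pairwise commuting flows in even powers of $\eps$. The coefficient of $\eps^d$ is a differential polynomial of degree $d+1$, and the limit $\eps=0$ is the principal hierarchy of the associated formal flat F-manifold. It is therefore a dispersive deformation in our sense, which proves the last claim.
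\end{proof}

\section{Proof of Proposition \ref{prop:primitive}}\label{sec:primitive}

In this section $\fg$ is an arbitrary integrable hierarchy.

\subsection{Vertical flows}

\begin{lem}\label{lem:jets}
For every symmetry $X$ and every $k\ge0$,
\begin{equation}\label{eq:jets}
D_Xu_k=u_x^{k+1}\circ X_{[k]}+\sum_{j<k}M_{kj}X_{[j]}.
\end{equation}
Here the $M_{kj}$ are matrices over $\cA_{k+1}$ which do not depend on $X$. For $j\ge1$, the matrix $M_{kj}$ does not involve $u_{k+1}$.
\end{lem}
\begin{proof}
We first claim that $\nabla_ZX_{[j]}-Z\circ X_{[j+1]}$ is an $\cO$-linear expression in $X_{[0]},\dots,X_{[j]}$, with matrix coefficients independent of $X$. For $j=0$ this is \eqref{eq:sym}. The inductive step follows from
\[
\nabla_ZX_{[j+1]}=\nabla_e\nabla_ZX_{[j]}+\nabla_{[Z,e]}X_{[j]}+\mathrm{Curv}(Z,e)X_{[j]},
\]
where $\mathrm{Curv}$ is the curvature of $\nabla$.

Thus $\p X_{[j]}$ equals $u_x\circ X_{[j+1]}$ plus terms in $X_{[0]},\dots,X_{[j]}$ whose coefficients are linear in $u_x$. Since $D_Xu_k=\p^k(u_x\circ X)$, formula \eqref{eq:jets} follows by induction on $k$. The variable $u_{k+1}$ arises only when all $k$ derivatives fall on $u_x$, and this contributes only to $M_{k0}$.
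\end{proof}

\begin{nn}
For $\xi=\sum_af_a\otimes X_a\in\cO\otimes_\C\fg$, put
\[
\xi_{[j]}=\sum_af_a\,(X_a)_{[j]},\qquad D_\xi=\sum_af_aD_{X_a},\qquad\rho_\xi=\sum_af_a\rho_{X_a}.
\]
Let $\fn\subset\cO\otimes_\C\fg$ be the submodule defined by $\xi_{[0]}=0$.
\end{nn}

\begin{obs}\label{obs:vertical}
Let $\xi\in\fn$. By \eqref{eq:jets}, the derivation $D_\xi$ kills $\cO$, preserves each $\hA^{(N)}$, and raises the degree by one. As the $D_X$ commute and the $D_\xi$ kill $\cO$, the derivations $D_\xi$ with $\xi\in\fn$ commute with each other. From the definition of $\rho_X$ and from \eqref{eq:jets} we also get
\[
\rho_\xi q=D_\xi q,\qquad D_\xi u_x=u_x^2\circ\xi_{[1]},\qquad D_\xi(u_x^{-1})=-\xi_{[1]}.
\]
\end{obs}

\begin{lem}\label{lem:frame}
For every $N\ge1$ there are $\xi^1,\dots,\xi^{nN}\in\fn$ and $h_1,\dots,h_{nN}\in\hA^{(N)}$ of degree $-1$ such that
\begin{equation}\label{eq:euler}
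D_{\xi^s}h_r=-\delta_{rs},\qquad\sum_rh_rD_{\xi^r}f=(\deg f)f
\end{equation}
for all homogeneous $f\in\hA^{(N)}$. In particular, a homogeneous element of $\hA$ of nonzero degree which is killed by all $D_\xi$, $\xi\in\fn$, is zero.
\end{lem}
\begin{proof}
By Observation \ref{obs:nakayama}, we can choose $\xi^r\in\fn$ so that the tuples $(\xi^r_{[1]},\dots,\xi^r_{[N]})$ form the standard basis of $T^N$. By \eqref{eq:jets}, the matrix $(D_{\xi^r}u^i_k)$, with $1\le k\le N$, is block triangular. Its diagonal blocks are the invertible operators $u_x^{k+1}\circ$. Hence the $D_{\xi^r}$ form a basis of the module of $\cO$-linear derivations of $\hA^{(N)}$.

Expand the derivation $E=\sum_{i,k}k\,u^i_k\,\p/\p u^i_k$, which multiplies by the degree, as $E=\sum_rh_rD_{\xi^r}$. The $h_r$ have degree $-1$. Since the $D_{\xi^r}$ commute and raise the degree by one,
\[
D_{\xi^s}=[E,D_{\xi^s}]=-\sum_r(D_{\xi^s}h_r)D_{\xi^r}.
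\]
This gives the first identity in \eqref{eq:euler}.
\end{proof}

\subsection{Construction of the primitive}
Write $K(X)=u_x\circ\theta(X)$. The components of $\theta(X)$ have degree $d$ and lie in a fixed $\hA^{(N)}$. By Lemma \ref{lem:bracket}, the cocycle identity becomes
\begin{equation}\label{eq:cocycle}
\rho_X\theta(X')=\rho_{X'}\theta(X).
\end{equation}
We have to find a unique $q\in\hA^n_{d-1}$ with $\theta(X)=\rho_Xq$ for all $X$, and then $Q=q\circ u_x$ is the primitive. Uniqueness follows from Observation \ref{obs:vertical} and Lemma \ref{lem:frame}, because $d-1\ne0$. For existence, extend $\theta$ to $\cO\otimes_\C\fg$ by $\cO$-linearity.

\medskip\noindent\textbf{Step 1.} We solve the equation on $\fn$. By Observation \ref{obs:vertical}, taking $\cO$-linear combinations of \eqref{eq:cocycle} gives
\[
D_\xi\theta(\xi')=D_{\xi'}\theta(\xi)\qquad\text{for }\xi,\xi'\in\fn.
\]
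With $\xi^r$ and $h_r$ as in Lemma \ref{lem:frame}, define
\[
q=\frac1{d-1}\sum_rh_r\,\theta(\xi^r).
\]
Its components have degree $d-1$ and lie in $\hA^{(N)}$. By \eqref{eq:euler},
\[
(d-1)D_{\xi^s}q=-\theta(\xi^s)+\sum_rh_rD_{\xi^r}\theta(\xi^s)=(d-1)\,\theta(\xi^s).
\]
For any $\xi\in\fn$, it follows that
\[
D_{\xi^s}\big(\theta(\xi)-D_\xi q\big)=D_\xi\big(\theta(\xi^s)-D_{\xi^s}q\big)=0.
\]
The components of $\theta(\xi)-D_\xi q$ lie in $\hA^{(N)}$ and have degree $d\ne0$. They therefore vanish, by \eqref{eq:euler}.

\medskip\noindent\textbf{Step 2.} We show that the same $q$ solves the equation on all of $\fg$. By Step 1, the $\cO$-linear map $\xi\mapsto\theta(\xi)-\rho_\xi q$ factors through $(\cO\otimes_\C\fg)/\fn\cong T$. Thus
\[
\theta(X)-\rho_Xq=\kappa(X)
\]
for an $n\times n$ matrix $\kappa$ over $\hA_d$. The $\rho_X$ commute, so $X\mapsto\kappa(X)$ also satisfies \eqref{eq:cocycle}. We must prove that $\kappa=0$.

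For $X,X'\in\fg$, equation \eqref{eq:sym} gives
\[
\rho_{X'}\big(\kappa(X)\big)=\kappa(X'\circ u_x\circ X_{[1]})-X'\circ\kappa(u_x\circ X_{[1]})+M_{X'}X,
\]
where $M_{X'}$ is a matrix over $\hA$ which does not depend on $X$. Insert this in \eqref{eq:cocycle}, and take the combination of the fields $X$ prescribed by some $\xi\in\fn$. The last term drops out, and we obtain
\begin{equation}\label{eq:kappa}
(D_\xi\kappa)(Z)=\kappa(Z\circ u_x\circ\xi_{[1]})-Z\circ\kappa(u_x\circ\xi_{[1]})
\end{equation}
for $Z=X'\in\fg$. Both sides are $\hA$-linear in $Z$, and $\fg$ generates $T$. So \eqref{eq:kappa} holds for all $Z\in\hA^n$.

Taking $Z=e$ shows that all $D_\xi$ kill $\kappa(e)$. By Lemma \ref{lem:frame}, $\kappa(e)=0$.

Next let $Y\in T$. By \eqref{eq:kappa} with $Z=Y\circ u_x^{-1}$, and by Observation \ref{obs:vertical},
\[
D_\xi\big(\kappa(Y\circ u_x^{-1})\big)=(D_\xi\kappa)(Y\circ u_x^{-1})-\kappa(Y\circ\xi_{[1]})=-Y\circ u_x^{-1}\circ\kappa(u_x\circ\xi_{[1]}).
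\]
Comparing with the case $Y=e$, we see that all $D_\xi$ kill $\kappa(Y\circ u_x^{-1})-Y\circ\kappa(u_x^{-1})$. This vector has degree $d-1\ne0$, so Lemma \ref{lem:frame} gives
\[
\kappa(Y\circ u_x^{-1})=Y\circ\kappa(u_x^{-1}).
\]
By linearity this holds for all $Y\in\hA^n$. For $Y=u_x$ it reads $0=\kappa(e)=u_x\circ\kappa(u_x^{-1})$. Hence $\kappa(u_x^{-1})=0$, and therefore $\kappa=0$. \qed

\end{document}
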